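\documentclass[oneside]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{question*}{Question}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\ord}{\mathrm{ord}}\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Fr}{\mathrm{Fr}}\newcommand{\Ver}{\mathrm{Ver}}

\begin{document}

\title{An Andr\'e--Oort theorem for foliations on unitary Shimura varieties}
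\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be the special fiber, at an inert prime $p$, of a unitary Shimura
variety of signature $(n,m)$, $m<n$. De Shalit and Goren constructed a
foliation of rank $m^2$ on $S$, and conjectured that its integral subvarieties
meeting the ordinary locus are Shimura subvarieties. Without a bound on the
degree this is false. We prove it, in every signature, for all such
subvarieties of degree at most $c\sqrt p$, singular or not. In this range a
first order differential equation in characteristic $p$ therefore forces a
subvariety to lift to characteristic $0$. As an application, a curve of degree
$\delta\le c\sqrt p$ on a Picard modular surface either comes from a Shimura
curve or contains $O(p^{2/3}\delta^{4/3})$ superspecial points.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Over the complex numbers, special subvarieties of a Shimura variety can be
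recognized by a differential equation: they are the totally geodesic
subvarieties that contain a CM point \cite{Mo}. In characteristic $p$ a
differential equation cannot tell a constant from a $p$th power, and its
algebraic solutions can be plentiful. For this reason Chai's conjectural
characterization of special subvarieties modulo $p$ \cite{Ch}, and the work of
Jiang on it \cite{Ji}, assume linearity in Serre--Tate coordinates to infinite
order. We show, on unitary Shimura varieties, that a first order condition is
enough when the degree is polynomially small in $p$.

\medskip

Let $E$ be a quadratic imaginary field, and let $\cS$ be the integral model of
a unitary Shimura variety attached to $E$, of signature $(n,m)$, $0<m<n$. Let
$S$ be its geometric fiber at a good prime $p$ inert in $E$. The Hodge bundle
is a sum $\cP\oplus\cQ$ of bundles of ranks $n$ and $m$, and the
Kodaira--Spencer map $KS$ identifies $\cP\otimes\cQ$ with $\Omega^1_S$. Over
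the ($\mu$-)ordinary locus $S^{\ord}$ the kernel $\cP_0$ of Verschiebung on
$\cP$ has rank $n-m$. De Shalit and Goren \cite{dS-G} proved that
\[
\cT S^+=KS(\cP_0\otimes\cQ)^\perp
\]
is a foliation of height $1$. They found two kinds of integral subvarieties:
Shimura subvarieties of signature $(m,m)$, and one Ekedahl--Oort stratum
outside $S^{\ord}$. Their conjecture of Andr\'e--Oort type
\cite[\S5.3]{dS-G} was that there are no others. They later observed that
integral subvarieties exist in abundance \cite[\S2.3]{G-dS}. Our main result is
that the conjecture is nevertheless true in a polynomial range. Degrees are
taken with respect to $\det\cQ$.

\begin{thm*}
There is a constant $c>0$, depending on $\cS$ but not on $p$, with the
following property. Every integral subvariety of $\cT S^+$ which meets
$S^{\ord}$ and has degree at most $c\sqrt p$ is an irreducible component of
the reduction of a special subvariety of signature $(m,m)$.
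\end{thm*}

See Theorem \ref{main}. Nothing is assumed about the singularities of the
subvariety or its field of definition. A polynomial bound is necessary: through
every ordinary point there passes an integral subvariety of degree
$O(p^{(n-m)m})$ (Proposition \ref{many}). For Picard modular surfaces the best
exponent thus lies between $1/2$ and $1$. We do not determine it, and we do not
treat integral subvarieties contained in the non-ordinary locus.

The theorem has a consequence which does not mention the foliation, and in
which superspecial points play the role of CM points. See Theorem
\ref{picard}.

\begin{thm*}
Let $(n,m)=(2,1)$, and let $Y\subset S$ be an irreducible curve of degree
$\delta\le c\sqrt p$. Either $Y$ is a component of the reduction of a Shimura
curve and its normalization has $(p-1)\delta$ superspecial points, or $Y$ has
$O(p^{2/3}\delta^{4/3})$ superspecial points.
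\end{thm*}

Since the degree grows with $p$, these statements cannot be obtained by
spreading out a bounded family to characteristic $0$. The proof stays in
characteristic $p$. Over the function field of an integral subvariety $Y$ the
universal abelian variety contains a subgroup $\alpha_p^{n-m}$. If $Y$ has
small degree, we show that it carries about $p^{\dim Y}\deg Y$ superspecial
points. This forces $Y$ to be defined over $\mathbb F_{p^2}$, with Frobenius
acting as the scalar $p$ at most of these points. Unlike being superspecial,
having scalar Frobenius is preserved by isogenies over $\mathbb F_{p^2}$. The
quotient by $\alpha_p^{n-m}$ is therefore superspecial at the same points. The
obstruction to finding a second $\alpha_p^{n-m}$ in the quotient then has too
many zeros, and vanishes. The estimates do not deteriorate when the step is
repeated, and we obtain a $p$-divisible subgroup. A theorem of de Jong
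\cite{dJ} turns it into endomorphisms, which define the lifting of $Y$.

Several of these ideas have a history. Rational supersingular points were used
in this spirit by Ihara \cite{Ih}, and the comparison of rational points with
the zeros of a differential invariant goes back to St\"ohr and Voloch
\cite{S-V}. Successive quotients by height $1$ subgroups, controlled by the
degrees of their Lie algebras, occur in the work of R\"ossler \cite{Ro} and
Yuan \cite{Yu}. The second theorem combines the first with Stepanov's method,
applied to a differential equation as in \cite{HB}.

\section{Background}

\subsection{Unitary Shimura varieties}

\subsubsection{The integral model and its compactifications}

We follow \cite[\S2.1]{dS-G}. The scheme $\cS$ classifies principally polarized
abelian schemes with an $\cO_E$-action of signature $(n,m)$ and a full level
$N\ge3$ structure. As $p$ will vary, we regard it as a scheme over
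$\cO_E[1/(2N\,\mathrm{disc}\,E)]$. The two embeddings of $E$ are $\Sigma$ and
$\overline\Sigma$. Put
\[
r=n-m,\qquad d=m^2 .
\]

\textbf{Fact.} (\cite[6.4.1.1, 7.2.4.1, 7.3.3.4]{La1}, \cite{La2},
\cite[V.2]{F-C}.) There is a smooth projective compactification
$\overline\cS$, with normal crossings boundary $\partial$, over which the
universal abelian scheme extends to a semi-abelian scheme $\cA$. Its Hodge
bundle decomposes as $\omega=\cP\oplus\cQ$ according to the types
$\Sigma,\overline\Sigma$, and $KS:\cP\otimes\cQ\simeq\Omega^1(\log\partial)$.
The $\Sigma$-part of $H^1_{dR}$ extends to a bundle $\cH$ with a logarithmic
connection $\nabla$. There is a morphism $\overline\cS\to\cS^*$ to the minimal
compactification, which is an isomorphism over $\cS$, and a power of
$\det\omega$ is the pull-back of an ample bundle on $\cS^*$. On a curve
contracted by this morphism $\cA$ becomes, after a finite base change, an
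extension of a constant abelian variety by a split torus.

\medskip

The symmetric domain of $\cS$ is the space of positive $n$-planes in a
hermitian space of signature $(n,m)$. We say that a special subvariety is
\emph{of signature $(m,m)$} if it is the image of the set of $n$-planes
containing a fixed positive $r$-plane. This set is the symmetric domain of
$U(m,m)$. The definition allows inner forms, and unitary groups over larger CM
fields which are compact at all real places but one.

\subsubsection{Frobenius and Verschiebung}

Let $p\nmid 2N$ be inert in $E$, let $\kappa=\mathbb F_{p^2}$, and let
$k\supset\kappa$ be algebraically closed. We write $S,\overline S,S^*$ for the
fibers over $k$. The Hodge and conjugate filtrations extend to $\overline S$
\cite[\S6]{G-K}. They give exact sequences of vector bundles
\begin{equation}\label{zip}
0\to\cP\to\cH\to\cQ^\vee\to0,\qquad
0\to(\cP^\vee)^{(p)}\xrightarrow{F}\cH\xrightarrow{V}\cQ^{(p)}\to0 .
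\end{equation}
A Frobenius twist will always carry its canonical connection. Over $S$ the
second sequence is then horizontal. Let
\[
u:(\cP^\vee)^{(p)}\xrightarrow{F}\cH\to\cQ^\vee .
\]
Up to sign, $u$ is the transpose of $V:\cQ\to\cP^{(p)}$. The map $F$ identifies
$\ker u$ with $\ker(V|_\cP)$.

If a bundle $\cE$ has the same class as $(\cE^\vee)^{(p)}$ in $K$-theory, then
$\mathrm{ch}_i(\cE)=(-p)^i\mathrm{ch}_i(\cE)$, so its rational Chern classes
vanish. Its determinant has finite order. By (\ref{zip}) this applies to
$\cH$. Thus
\begin{equation}\label{chern}
c(\cP)c(\cQ^\vee)=1,
\end{equation}
and $\det\cP$ differs from $\lambda=\det\cQ$ by a torsion line bundle.

At a geometric point $x$ of $S^{\ord}$ we have
\begin{equation}\label{muord}
\cA_x[p^\infty]\simeq(\cO_E\otimes\mu_{p^\infty})^m\times\mathscr G^{r}
\times(\cO_E\otimes\mathbb Q_p/\mathbb Z_p)^m ,
\end{equation}
where $\mathscr G$ is the $p$-divisible group of a supersingular elliptic
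curve, with Lie algebra of type $\Sigma$. Here $\cP_0$ is the cotangent space
of $\mathscr G^r$, and $\ker u=\Lie(\mathscr G^r)^{(p)}$.

\subsubsection{Superspecial points}

An abelian variety is \emph{superspecial} if $V$ vanishes on its cotangent
space. Equivalently, it is geometrically a product of supersingular elliptic
curves \cite{Oo}. There are finitely many superspecial points on $S$. By
(\ref{zip}), $V|_\cP$ and $V|_\cQ$ vanish at the same points of $\overline S$.
As $V$ is bijective on the cotangent space of a torus, these are exactly the
superspecial points of $S$.

\begin{lem}\label{twist}
The pair $(S,\cA)$, with its polarization and $\cO_E$-action, has a model over
$\kappa$ on which every superspecial point $x$ is rational, and the Frobenius
endomorphism of $\cA_x$ is $p$. Every abelian variety $\kappa$-isogenous to
such an $\cA_x$ is superspecial.
\end{lem}

\begin{proof}
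Twist the standard model by the diamond operator $\langle p\rangle$, which
multiplies the level structure by $p$. If $A$ is superspecial then
$A[\Fr^2]=A[p]$, so $\Fr^2=\epsilon\circ p$ for an isomorphism
$\epsilon:A\simeq A^{(p^2)}$. It respects endomorphisms and polarizations, and
carries $p\eta$ to $\eta^{(p^2)}$ for every level structure $\eta$. This proves
the first assertion. If $B$ is $\kappa$-isogenous to $\cA_x$, then
$\Fr^2=p=\Ver\circ\Fr$ on $B$. Hence $\Ver=\Fr$ on $B^{(p)}$, and $\Ver$ kills
differentials.
\end{proof}

Rationality over $\kappa$ will always refer to this model.

\subsection{Degrees}

The \emph{degree} of a subvariety $Y\subset S$ is the positive integer
$\deg Y=\lambda^{\dim Y}\cdot\overline Y$. Fix a very ample bundle $\cO(1)$ on
$\overline\cS$, with class $H$, and write $\deg_H$ for the corresponding
degree. Fix $b$ such that $\cP,\cQ,\cH$ and their duals are globally generated
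after twisting by $\cO(b)$. \emph{From now on $C$ denotes a positive constant
which depends only on these data, and may change from line to line.}

For some $a$ the bundle $(\det\omega)^a(-1)$ is generated over $\cS$ by its
global sections. Since $H$ and $\lambda$ are nef, this gives
$\deg_H\overline Y\le C\deg Y$. We also have $\deg Y\le C\deg_H\overline Y$,
because $H$ is ample.

\begin{lem}\label{bezout}
Let $Z$ be a variety with a finite morphism to $\overline S$.

(i) In the common zero set of any family of sections of $\cO_Z(a)$, the
components of codimension $j$ have total $H$-degree at most $a^j\deg_HZ$.

(ii) At most $Cp^{\dim Z}\deg_HZ$ points of $Z$ are superspecial.
\end{lem}

\begin{proof}
Impose the sections one at a time. The sum of $a^{\dim W}\deg_HW$ over the
components $W$ never increases, which gives (i). The matrix coefficients of
$V:\cP\to\cQ^{(p)}$ are sections of $\cO((p+1)b)$ cutting out the superspecial
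points. This gives (ii).
\end{proof}

\subsection{The foliation}

A tangent vector $\xi$ to $S^{\ord}$ lies in $\cT S^+$ if and only if
$\nabla_\xi\cP_0\subset\cP_0$ \cite[\S3.1]{dS-G}. By an \emph{integral
subvariety} we mean an irreducible closed subvariety of $S$ which meets
$S^{\ord}$, and whose tangent space at the generic point is $\cT S^+$. It has
dimension $d$, and may be singular.

\begin{lem}\label{coords}
Let $e_1,\dots,e_r$ be sections of $\cP^\vee$ near $x\in S(k)$, independent at
$x$, such that the $u(e_i^{(p)})$ vanish at $x$. Then their $rm$ coordinates
have independent differentials at $x$.
\end{lem}

\begin{proof}
The section $F(e_i^{(p)})$ is horizontal, and agrees at $x$ with a section
$a_i$ of $\cP$. Differentiating $F(e_i^{(p)})-a_i$, we see that the derivative
of $u(e_i^{(p)})$ at $x$ is $-\nabla a_i\bmod\cP$. The $a_i(x)$ are independent
and $KS$ is an isomorphism.
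\end{proof}

The following is a quantitative form of the observation in \cite{G-dS}.

\begin{prop}\label{many}
Every $x\in S^{\ord}(k)$ lies on an integral subvariety of degree at most
$Cp^{rm}$.
\end{prop}

\begin{proof}
Choose sections $e_1,\dots,e_r$ of $\cP^\vee(b)$ such that the $e_i^{(p)}$ span
$\ker u$ at $x$. By Lemma \ref{coords} the equations $u(e_i^{(p)})=0$ define
near $x$ a smooth subvariety of dimension $d$. Along it $\cP_0$ is spanned by
the $F(e_i^{(p)})$, so is horizontal. Lemma \ref{bezout} bounds the degree.
\end{proof}

If $k$ is uncountable and $x$ is very general, this subvariety does not come
from a special one.

\section{Integral subvarieties of small degree}

In \S\S3--5, $Y$ is an integral subvariety with $\deg Y\le c\sqrt p$, and
$D=\deg_H\overline Y$. By taking $c$ small we may assume that $p$ is as large,
and $D^2/p$ as small, as we wish. Let $X$ be the normalization of
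$\overline Y$, and $X^\circ$ its part over $S$. We keep the same names for
objects pulled back to $X$.

\subsection{Splitting the Hodge bundle}

Let $\cP_0\subset\cP$ now be the kernel of $V$ on $X$, a saturated subsheaf of
rank $r$.

\begin{prop}\label{split}
There is a decomposition $\cP=\cP_0\oplus\cP_1$ of vector bundles on $X$, with
$V(\cQ)\subset\cP_1^{(p)}$ and $\cP_0^{(p)}\simeq\cP_0^\vee$.
\end{prop}

\begin{proof}
At the generic point $\cP_0$ is horizontal, hence so is $\ker u$. By Cartier
descent \cite[5.1]{Ka1} there is a saturated subsheaf $\cN\subset\cP^\vee$ with
$F(\cN^{(p)})=\cP_0$ generically. The equality then holds outside codimension
$2$, where both sides are sub-bundles of $\cH$. Computing degrees of sheaves
against $H^{d-1}$, we get
\[
\deg\cP_0=p\deg\cN .
\]
By (\ref{muord}) the pairing $\cN\otimes\cP_0\to\cO_X$ is generically perfect.
The divisor of its determinant has degree $-(p+1)\deg\cN$. In particular
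$\deg\cN\le0$.

On the other hand, the conormal space of $\overline Y$ at its generic point is
spanned by differentials of forms of degree $D$ vanishing on $\overline Y$,
namely the equations of cones over $\overline Y$. This conormal space is
$\cP_0\otimes\cQ$. Thus $(\cP_0\otimes\cQ)(D)$ is generically generated by
global sections, and has non-negative degree. Hence
$\deg\cP_0\ge-CD^2>-p$.

It follows that $\deg\cN=0$, and that the pairing is perfect outside
codimension $2$. There $\cP=\cP_0\oplus\cN^\perp$. The corresponding idempotent
extends to $X$ by normality. Put $\cP_1=\cN^\perp$. Since $u$ kills
$\cN^{(p)}$, we have $V(\cQ)\subset\cP_1^{(p)}$. Finally
$\cN^{(p)}\simeq\cP_0\simeq\cN^\vee$, which gives the last assertion.
\end{proof}

Thus $\omega=\cP_0\oplus\cM$ with $\cM=\cP_1\oplus\cQ$. On $\cM$ the map $V$
consists of two generically invertible maps between bundles of rank $m$,
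\[
v_1:\cP_1\to\cQ^{(p)},\qquad v_2:\cQ\to\cP_1^{(p)} .
\]
The rational Chern classes of $\cP_0$ vanish, so (\ref{chern}) becomes
\begin{equation}\label{grass}
c(\cP_1^\vee)c(\cQ)=1 .
\end{equation}
This is the relation defining the cohomology ring of the Grassmannian
$Gr(m,2m)$, with $\cP_1^\vee$ and $\cQ$ in place of the universal sub-bundle
and quotient bundle.

\subsection{Smoothness}

\begin{prop}\label{smooth}
The variety $X^\circ$ is smooth, and
$KS:\cP_1\otimes\cQ\to\Omega^1_{X^\circ}$ is an isomorphism.
\end{prop}

\begin{proof}
Let $y\in X^\circ(k)$ lie over $x$, and let $(R,\mathfrak m)$ be its completed
local ring, a normal domain. Extend a basis of the fiber $\cN_y$ to sections
$e_i$ of $\cP^\vee$ near $x$ on $S$. Over $R$ each $e_i$ is congruent modulo
$\mathfrak m$ to a section of $\cN$. The coordinates $z_{ij}$ of the
$u(e_i^{(p)})$ therefore pull back to $\mathfrak m^p$.

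Take a general linear projection $\overline Y\to\mathbb P^d$, with affine
coordinates $t_1,\dots,t_d$ vanishing at $x$. It is finite of degree $D<p$,
hence separable. By Lemma \ref{coords} the $t_i$ and $z_{ij}$ are parameters
on $S$ at $x$. A general further affine coordinate $f$ generates $k(Y)$ over
$k(t)$. Its minimal polynomial is monic of total degree $D$, so its
discriminant is a non-zero polynomial in $t$ of degree at most $D(D-1)$.
Expanding $f$ in the parameters, we find $\phi\in k[[t]]$ with
$f-\phi\in\mathfrak m^p$.

Let $e$ be the degree of $R$ over $k[[t]]$. Extend the order of vanishing at
$t=0$ to a valuation on an algebraic closure of the fraction field of
$k[[t]]$. An element of $\mathfrak m$ satisfies a monic equation of degree $e$
whose other coefficients vanish at $t=0$. All its conjugates thus have
valuation at least $1/e$. Consequently $e$ distinct conjugates of $f$ differ
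from each other by elements of valuation at least $p/e$. As all conjugates of
$f$ are integral, the discriminant vanishes to order at least $p(e-1)$. Since
$D^2<p$, we get $e=1$ and $R=k[[t]]$.

Hence $X^\circ$ is smooth and unramified over $S$. The surjection
$\cP\otimes\cQ\to\Omega^1_{X^\circ}$ kills $\cP_0\otimes\cQ$, and we conclude
by comparing ranks.
\end{proof}

\begin{cor}\label{versal}
Let $v:\cB\to\cE^{(p)}$ be one of the maps $v_1,v_2$.

(i) At a superspecial point the $d$ entries of $v$ are local parameters.

(ii) The divisor $\Delta$ of $\det v$ on $X^\circ$ is reduced, and $v$ has
corank $1$ at its generic points.

(iii) The scheme $\widetilde\Delta$ of pairs $(y,\ell)$, with $y\in X^\circ$
and $\ell$ a line in $\ker v_y$, is smooth of dimension $d-1$.
\end{cor}

\begin{proof}
All three assertions follow if, at every $y\in X^\circ$, the derivative of $v$
maps the tangent space onto $\Hom(\ker v_y,\mathrm{coker}\,v_y)$. The bundle
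$\cH'=\cH/\cP_0$ has a connection. It contains $\cP_1$ and the horizontal
sub-bundle $\cC=\mathrm{Im}(F)/\cP_0$. The map $v_1$ is $\cP_1\to\cH'/\cC$, and
the transpose of $v_2$ is, up to sign, $\cC\to\cH'/\cP_1$. At $y$ both have
kernel $\cP_1\cap\cC$ and cokernel $\cH'/(\cP_1+\cC)$. As in Lemma
\ref{coords}, their derivatives along $\xi$ are induced, up to sign, by
$\nabla_\xi:\cP_1\to\cH'/\cP_1$. By Proposition \ref{smooth} this can be any
linear map.
\end{proof}

\subsection{Behavior at the cusps}

If $m=1$, a local equation of $\partial$ vanishes at each cusp of $X$ to an
order at most $CD<p$. Its logarithmic differential has a non-zero residue, so
\begin{equation}\label{cusps}
\Omega^1_X\subset\Omega^1_X(\log)=\cP_1\otimes\cQ\qquad(m=1).
\end{equation}

For $m\ge2$ let $X^*$ be the normalization of the closure of $Y$ in $S^*$. Call
a vector bundle on $X$ \emph{admissible} if it and its dual are nef on every
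curve contracted by $X\to X^*$. By the Fact in \S2.1.1, $\omega$ is admissible.
Admissibility passes to duals, direct summands, tensor products, extensions and
Frobenius twists.

\begin{prop}\label{boundary}
Let $m\ge2$.

(i) The complement of $X^\circ$ in $X^*$ has codimension at least $3$.

(ii) Every section over $X^\circ$ of an admissible bundle extends to $X$.

(iii) $\widetilde\Delta$ is irreducible.
\end{prop}

\begin{proof}
(i) Let $B$ be the normalization of a component of $X\setminus X^\circ$. The
maximal torus of the generic fiber of $\cA_B$ extends to a subtorus over $B$
\cite[I.2.9]{F-C}. It is non-zero and $\cO_E$-stable. Its cotangent space gives
non-zero quotient bundles of both $\cP_1$ and $\cQ$, with vanishing rational
Chern classes. Hence $c_m(\cP_1)=c_m(\cQ)=0$ on $B$, and (\ref{grass}) becomes
the relation for $Gr(m-1,2m-2)$. It follows that $\lambda^{(m-1)^2+1}=0$ on
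$B$. The image of $B$ in $X^*$ thus has dimension at most $(m-1)^2\le d-3$.

(ii) On a suitable normal blow-up of $X$, a non-zero section generates a line
sub-bundle $\cO(Z)$, where $Z$ is its divisor. By admissibility $-Z$ is nef
over $X^*$. By (i) the push-forward of $Z$ to $X^*$ is effective. The
negativity lemma \cite[3.39]{K-M}, valid in any characteristic, says that $Z$
is then effective.

(iii) A power of $\det v$ is a section of an ample line bundle on $X^*$. By (i)
a general complete intersection surface in $X^*$ lies in $X^\circ$. It is
irreducible and meets every component of $\Delta$. Its intersection with
$\Delta$ supports an ample divisor, so is connected. Thus $\Delta$ is
connected. The fibers of the proper map $\widetilde\Delta\to\Delta$ are
projective spaces, so $\widetilde\Delta$ is connected. It is also smooth.
\end{proof}

\subsection{Superspecial points and the field of definition}

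Let $\Xi\subset X^\circ$ be the set of superspecial points.

\begin{prop}\label{count}
(i) We have $|\Xi|\ge C^{-1}p^dD$. If $m=1$ then $|\Xi|=(p-1)\deg Y$.

(ii) The varieties $Y$ and $X^\circ$ are defined over $\kappa$, and the set
$\Xi_0$ of $\kappa$-rational points of $\Xi$ satisfies
$|\Xi_0|\ge\frac34|\Xi|$.
\end{prop}

\begin{proof}
(i) The section $v_1$ of $\cP_1^\vee\otimes\cQ^{(p)}$ vanishes exactly on
$\Xi$, with simple zeros. Thus $|\Xi|=c_d(\cP_1^\vee\otimes\cQ^{(p)})$. By
(\ref{grass}) this is $\deg Y/\deg Gr(m,2m)$ times the corresponding integral
over $Gr(m,2m)$. The integral is a polynomial in $p$ which depends only on $m$.
Its leading term is $p^d$, because the $m$th power of the top Chern class of
the quotient bundle is the class of a point. For $m=1$ it is $p-1$.

(ii) The conjugate $Y'$ of $Y$ under the Frobenius of $k/\kappa$ has the same
degree as $Y$. By Lemma \ref{twist} it contains every superspecial point of
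$Y$. If $Y'\ne Y$, some form of degree at most $CD$ vanishes on $Y'$ and not on
$Y$. Lemma \ref{bezout} then gives $|\Xi|\le Cp^{d-1}D^2$, contradicting (i).
So $Y$, and with it $X^\circ$, is defined over $\kappa$.

Project $\overline Y$ birationally onto a hypersurface of degree $D$, and take
a non-zero partial derivative of its equation. This shows that
$X\to\overline Y$ is an isomorphism outside a divisor of degree at most $D^2$.
A point of $\Xi$ off this divisor is the only point over a rational point of
$Y$, so is rational. At most $Cp^{d-1}D^2\le\frac14|\Xi|$ points are left.
\end{proof}

From now on we may, and do, take $k=\overline\kappa$.

\section{A tower of inseparable isogenies}

The next theorem passes from the first order condition on $Y$ to a statement of
infinite order.

\begin{thm}\label{tower}
There are $\cO_E$-linear isogenies of semi-abelian schemes over $X$,
\[
\cA=\cA_0\to\cA_1\to\cA_2\to\cdots,
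\]
whose kernels are locally isomorphic to $\alpha_p^r$, and whose restrictions to
$X^\circ$ are defined over $\kappa$.
\end{thm}

\begin{proof}
We construct $\cA_h$ by induction, together with an $\cO_E$-stable
decomposition $\omega_h=\cU_h\oplus\cM_h$ of its Hodge bundle such that
\begin{itemize}
\item $V(\cU_h)=0$ and $\cU_h\simeq\cP_0^{(p^h)}$, compatibly with $\cO_E$;
\item $V(\cM_h)\subset\cM_h^{(p)}$, and pull-back to $\cA$ identifies $\cM_h$
with $\cM$.
\end{itemize}
For $h=0$ this is Proposition \ref{split}. The same proposition shows that
every Frobenius twist of $\cP_0$ is a direct summand of $\cP$ or of $\cP^\vee$.
This is why the constants below do not depend on $h$.

\medskip

\textbf{1.} \emph{The next isogeny.} The sub-bundle
$\cM_h^\perp\subset\Lie(\cA_h)$ is killed by the $p$-operation, the transpose
of $V$. It is therefore the Lie algebra of a finite flat subgroup $\alpha_h$ of
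height $1$, locally isomorphic to $\alpha_p^r$ \cite[VII$_A$, \S7]{SGA3}. Since
$\cM_h^{(p)}$ is the saturation of $V(\omega_h)$, this subgroup is canonical.
Its restriction to $X^\circ$ is thus defined over $\kappa$. Put
$\cA_{h+1}=\cA_h/\alpha_h$, and factor Frobenius as
\[
\cA_h\xrightarrow{f}\cA_{h+1}\xrightarrow{g}\cA_h^{(p)} .
\]
The image of $f^*$ is $\cM_h$. The kernel of $g$ has height $1$ and order
$p^{2m}$, so the image of $g^*$ is a sub-bundle of rank $r$. It lies in
$\ker f^*$, hence equals it. Since $f^{(p)}\circ g=\Fr$, the map $g^*$ kills
$\cM_h^{(p)}$. We obtain an exact sequence, compatible with $V$,
\[
0\to\cU\to\omega_{h+1}\to\cM\to0,\qquad\cU=\cU_h^{(p)},\quad V(\cU)=0 .
\]

We must find a $V$-stable complement to $\cU$. Write $\cM=\cE\oplus\cB$, where
$\cE$ is whichever of $\cP_1,\cQ$ has the same type as $\cU$. Then
$\omega_{h+1}=\widetilde\cE\oplus\cB$, with
$0\to\cU\to\widetilde\cE\to\cE\to0$. Verschiebung gives a map
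$\tilde v:\cB\to\widetilde\cE^{(p)}$ lifting $v:\cB\to\cE^{(p)}$. Consider the
rational splitting
\[
s=\tilde v\circ v^{-1}:\cE^{(p)}\dashrightarrow\widetilde\cE^{(p)} .
\]
It is enough to prove that $s=s_0^{(p)}$ for a regular
$s_0:\cE\to\widetilde\cE$. We may then take $\cU_{h+1}=\cU$ and
$\cM_{h+1}=s_0(\cE)\oplus\cB$.

The arithmetic input is Lemma \ref{twist}. At a point of $\Xi_0$ the fiber of
$\cA_{h+1}$ is $\kappa$-isogenous to that of $\cA$, so it is superspecial.
Hence
\begin{equation}\label{key}
\tilde v\text{ vanishes at every point of }\Xi_0 .
\end{equation}

\textbf{2.} \emph{If $m\ge2$ then $s$ is regular.} On $\widetilde\Delta$ the
map $\tilde v$ sends the tautological line $\ell$ into $\cU^{(p)}$. We claim
that it kills $\ell$. If not, choose $\rho:\cU^{(p)}\to\cO(b)$ with
$\rho\tilde v|_\ell\neq0$. As $\widetilde\Delta$ is irreducible, the zero set
$Z$ of $\rho\tilde v|_\ell$ has dimension at most $d-2$.

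Let $\beta$ be a general section of the globally generated bundle $\cB(b)$. It
does not vanish at any point of $\Xi$, and the set of $(y,\ell)\in Z$ with
$\beta(y)\in\ell$ has dimension at most $d-2-(m-1)=d-m-1$. Let $T$ be the union
of the components of $\{v(\beta)=0\}\subset X$ which meet $\Xi$. It contains
$\Xi$, and by Corollary \ref{versal}(i) it has pure dimension $d-m$. The set
$\{v(\beta)=0\}$ is cut out by sections of $\cO((p+1)b)$, so
$\deg_HT\le Cp^mD$.

On $T$ the section $\tilde v(\beta)$ lies in $\cU^{(p)}(b)$, so
$\rho\tilde v(\beta)$ is a section of $\cO_T(2b)$. By the dimension count it
is non-zero on every component of $T$. By (\ref{key}) its divisor contains
$\Xi_0$. Lemma \ref{bezout} gives
\[
|\Xi_0|\le Cp^{d-m-1}\cdot p^mD=Cp^{d-1}D,
\]
which contradicts Proposition \ref{count}. The claim follows.

At the generic point of $\Delta$ we have $v=\mathrm{diag}(t,1,\dots,1)$ in
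suitable bases, with $t$ a uniformizer. By the claim the first column of
$\tilde v$ is divisible by $t$. So $s$ is regular in codimension $1$ on
$X^\circ$, hence on all of $X^\circ$. By Proposition \ref{boundary}(ii) it is
regular on $X$.

\medskip

\textbf{3.} \emph{The splitting $s$ is horizontal.} Because $s$ splits a
horizontal surjection, $\nabla s$ takes values in $\cU^{(p)}\otimes\Omega^1$.
By Proposition \ref{smooth} we may regard
\[
\theta=(\nabla s)\circ v
\]
as a rational section of
$\cB^\vee\otimes\cU^{(p)}\otimes\cP_1\otimes\cQ$. Suppose that $\theta\ne0$.
Pairing it with a global section of the dual bundle twisted by $\cO(4b)$, we
get a non-zero rational section $\theta'$ of $\cO(4b)$.

If $m\ge2$, Step 2 shows that $\theta$ is regular on $X^\circ$, hence on $X$ by
Proposition \ref{boundary}(ii). It vanishes on $\Xi$ because $v$ does. Applying
Lemma \ref{bezout} to the divisor of $\theta'$ gives $|\Xi|\le Cp^{d-1}D$, a
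contradiction.

If $m=1$, the map $v$ has simple zeros on $\Xi$ and no other zeros on $X$. By
(\ref{key}), $s$ is regular outside $\Xi\setminus\Xi_0$, where it has at most
simple poles. By (\ref{cusps}) the same is true of $\theta$, which moreover
vanishes on $\Xi_0$. Thus
\[
4bD=\deg\theta'\ge|\Xi_0|-|\Xi\setminus\Xi_0|\ge\tfrac12|\Xi|,
\]
again a contradiction. In both cases $\nabla s=0$.

\medskip

\textbf{4.} By Cartier descent $s=s_0^{(p)}$ for a rational splitting $s_0$.
The orders of the poles of $s$ are then divisible by $p$. We have seen that
they are at most $1$. So $s_0$ has no poles, and the induction is complete.
\end{proof}

\section{Lifting to characteristic zero}

\subsection{Endomorphisms}

Let $K=\kappa(Y)$, let $A$ be the generic fiber of $\cA$ over $K$, and put
$\mathfrak O=\End_{\cO_E}(A)$.

\begin{prop}\label{idem}
The ring $\mathfrak O\otimes\mathbb Z_p$ contains a self-adjoint idempotent
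$\varepsilon$ which, over $\overline K$, is the projection of $A[p^\infty]$ on
its factor $\mathscr G^r$.
\end{prop}

\begin{proof}
Let $\Gamma_h$ be the generic fiber of $\ker(\cA\to\cA_h)$. Over $\overline K$
the only subgroup $\alpha_p^r$ of a group of the form (\ref{muord}) is
$\mathscr G^r[\Fr]$. By induction $\Gamma_h$ becomes $\mathscr G^r[\Fr^h]$, and
$\Gamma_{2h}$ becomes $\mathscr G^r[p^h]$. The union $\Gamma$ of the $\Gamma_h$
is thus a $p$-divisible subgroup of $A[p^\infty]$ over $K$. The polarization
is perfect on $\Gamma$, as we may check over $\overline K$. Hence
$A[p^\infty]=\Gamma\times\Gamma^\perp$. Let $\varepsilon$ be the projection on
$\Gamma$.

By de Jong's theorem \cite[2.6]{dJ},
$\End(A)\otimes\mathbb Z_p=\End(A[p^\infty])$ for an abelian variety over a
finitely generated field of characteristic $p$. As $\varepsilon$ commutes with
$\cO_E$, it lies in $\mathfrak O\otimes\mathbb Z_p$.
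\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{main}
There is a constant $c>0$, independent of $p$, such that every integral
subvariety $Y$ with $\deg Y\le c\sqrt p$ is an irreducible component of the
reduction of a special subvariety of signature $(m,m)$.
\end{thm}

\begin{proof}
Choose a smooth ordinary point $y\in Y(k)$. The action of $\mathfrak O$ extends
to a neighborhood of $y$. It gives a decomposition
$\cA_y[p^\infty]=\Gamma_y\times\Gamma_y^\perp$, in which $\Gamma_y$ is
self-dual of signature $(r,0)$. So $\Gamma_y=\mathscr G^r$, and
$\Gamma_y^\perp$ is ordinary in the usual sense, of signature $(m,m)$.

Let $W=W(k)$. In the completion of $\cS_W$ at $y$, let $\mathfrak D$ be the
locus to which all of $\mathfrak O$ lifts, and
$\mathfrak D_\varepsilon\supset\mathfrak D$ the locus to which $\varepsilon$
lifts. By the Serre--Tate theorem \cite{Ka3}, $\mathfrak D_\varepsilon$ is the
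product of the deformation spaces of $\Gamma_y$ and $\Gamma_y^\perp$, with
their polarizations and $\cO_E$-actions. The Hodge filtration of a deformation
of $\Gamma_y$ must be the $\Sigma$-part of its crystal. By
Grothendieck--Messing theory $\Gamma_y$ therefore deforms uniquely, and all its
$\cO_E$-endomorphisms lift. The deformation space of $\Gamma_y^\perp$ is a
formal torus of dimension $d$ over $W$. Hence so is $\mathfrak D_\varepsilon$.

The conditions for an endomorphism of $\Gamma_y^\perp$ to lift have the form
$\chi=1$, for characters $\chi$ of this torus. Now
\[
\widehat Y_y\subset\mathfrak D\otimes k\subset\mathfrak D_\varepsilon\otimes k,
\]
and the outer terms are formally smooth of dimension $d$. They are therefore
equal. A character which is trivial on the special fiber is trivial, so
$\mathfrak D=\mathfrak D_\varepsilon$.

Let $\mathcal Z\to\cS_W$ classify $\cO_E$-linear actions of $\mathfrak O$
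compatible with the Rosati involutions. It is finite and unramified over
$\cS_W$, and its completion at the given point over $y$ is $\mathfrak D$. Thus
$\mathcal Z$ is smooth over $W$ at this point, and its special fiber coincides
there with $Y$. Let $\mathcal Z_0$ be its component through this point. The
generic fiber of $\mathcal Z_0$ is a component of a PEL moduli space, so its
image is a special subvariety. It has dimension $d$, and $Y$ is a component of
its reduction.

Finally, embed $W$ in $\mathbb C$. Then $\varepsilon$ becomes a flat
endomorphism of $\cH$ over $\mathcal Z_0(\mathbb C)$, whose image has rank $r$
and lies in $\cP$. The symmetric domain of $\mathcal Z_0$ therefore consists of
$n$-planes containing a fixed positive $r$-plane. As it has dimension $d$, it
consists of all of them.
\end{proof}

\section{Superspecial points on Picard modular surfaces}

\subsection{Curves with many superspecial points}

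\begin{thm}\label{picard}
Let $(n,m)=(2,1)$. Let $Y\subset S$ be an irreducible curve of degree
$\delta\le c\sqrt p$, and $\nu$ the number of superspecial points on its
normalization. Either $Y$ is a component of the reduction of a Shimura curve
and $\nu=(p-1)\delta$, or $\nu\le Cp^{2/3}\delta^{4/3}$.
\end{thm}

\begin{proof}
The normalization of a component of $S\setminus S^{\ord}$ is a Fermat curve
with $p^3+1$ superspecial points \cite{Vo}. By Lemma \ref{bezout}, $Y$ is not
such a component. If $Y$ is integral, we apply Theorem \ref{main} and
Proposition \ref{count}. Assume then that it is not integral. Define $X$ and
$D$ as before. Choose a positive integer $\gamma\le CD^2$ which bounds both the
genus of $X$ and $\deg\Omega^1_X(\log)$.

By (\ref{zip}), $\cH^\vee$ contains the line bundle $\cQ$ and a horizontal line
bundle $\sigma$ of degree $-p\delta$. They coincide at the superspecial points,
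and generically $\cP_0=(\cQ+\sigma)^\perp$. Put
\[
T=\lfloor c_1(p/D)^{2/3}\rfloor,\qquad j=\lceil3\sqrt T\rceil,
\]
with $c_1$ a small constant, and let $L$ be a line bundle of degree $2T\gamma$
on $X$.

\medskip

\textbf{1.} \emph{The auxiliary form.} View a section $P$ of
$\mathrm{Sym}^j\cH\otimes L$ as a form on $\cH^\vee$. We require that
$(\nabla^iP)|_\cQ=0$ for $0\le i<T$. Once the preceding conditions hold,
$(\nabla^iP)|_\cQ$ is a well-defined section of
$L\otimes\cQ^{-j}\otimes\Omega^1_X(\log)^i$. There are thus at most
$4T^2\gamma$ linear conditions. Since $\deg\cH=0$, Riemann--Roch provides at
least $j^2T\gamma/2>4T^2\gamma$ independent sections. So there is a solution
$P\ne0$.

Differentiating $P$ on a horizontal generator of $\sigma$, and using $T<p$, we
see that $P|_\sigma$ vanishes to order at least $T$ at each superspecial point.
If $P|_\sigma\neq0$, then $\nu T\le2T\gamma+pj\delta$, which gives the required
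bound.

\medskip

\textbf{2.} \emph{The case $P|_\sigma=0$.} Let $\mathbb P$ be the bundle of
lines in $\cH^\vee$, with tautological class $\xi$ and fiber class $f$. Then
$\xi^3=0$, the class $\eta=\xi+bDf$ is nef, and the section $\sigma$ has
$\eta$-degree at least $p\delta$. Let $Z$, with equation $P_1=0$, be a
component of $\{P=0\}$ containing $\sigma$. Write its class as $j_1\xi+l_1f$.
We have $j_1\le j$. Intersecting the residual divisor with $\eta^2$ gives
$l_1\le2T\gamma+2bDj\le CTD^2$.

The restriction $\nabla P_1|_Z$ is a section of
$\cO(Z)\otimes\Omega^1_X(\log)$ which vanishes on $\sigma$. If it were
non-zero, the $\eta$-degree of its divisor would give
\begin{equation}\label{small}
p\delta\le CT^{3/2}D^2,
\end{equation}
which is false for small $c_1$. So $P_1$ spans a horizontal line, and is killed
by the nilpotent $p$-curvature. By Katz's formula \cite[3.2]{Ka2} the
$p$-curvature of $\cH$ is $\pm F\circ KS^{(p)}\circ V$. On $\cH^\vee$ it is
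therefore non-zero, with image $\sigma$. Hence the derivative of $P_1$ in the
direction $\sigma$ is zero. As $j_1<p$, the generic fiber of $Z$ is a cone with
vertex $\sigma$.

If $j_1\ge2$, the derivative of $P_1$ along a general section of $\cH^\vee(b)$
is non-zero on $Z$ and vanishes on $\sigma$. This leads again to
(\ref{small}). So $j_1=1$. If $P_1|_\cQ=0$, then $P_1$ spans $\cP_0$ and $Y$ is
integral, contrary to assumption. Thus $P_1|_\cQ$ is non-zero. It vanishes at
the superspecial points, so $\nu\le l_1\le Cp^{2/3}\delta^{4/3}$.
\end{proof}

\subsection{The range of degrees}

In the proof of Theorem \ref{main}, the inequality $CD^2<p$ was needed only in
Propositions \ref{split} and \ref{smooth}. The remaining steps need only
$CD<p$. This suggests the following question. By Proposition \ref{many}, a
positive answer would be optimal for Picard modular surfaces.

\begin{question*}
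Does Theorem \ref{main} hold for all integral subvarieties of degree at most
$cp$?
\end{question*}

\end{document}
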